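\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cl}{Claim}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A conformally maximal metric can vanish outside a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On every closed connected manifold of dimension $n\geq 7$ we construct a smooth conformal class in which the normalized first Laplace eigenvalue has exactly one maximizer up to scaling, and this maximizer vanishes identically outside a ball. The ball, and the conformal class outside it, can be prescribed.
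\end{abstract}

\maketitle

Let $(M,g)$ be a smooth closed connected Riemannian manifold of dimension $n$, and let $\lambda_1(g)$ be the first positive eigenvalue of $\Delta_g=-\dv_g\nabla$. This paper is about the solutions of the variational problem
$$ \Lambda_1(M,[g])=\sup_{\tilde g\in[g]}\lambda_1(\tilde g)V_{\tilde g}(M)^{\frac2n}. $$
The supremum runs over smooth conformal metrics, and it is finite by Li--Yau \cite{LY} and El Soufi--Ilias \cite{EI}. Maximizers are sought among \emph{generalized metrics} $fg$, where $f\in L^{n/2}(M)$ is non-negative and not identically zero. For these we put
$$ \bar\lambda_1(fg)=\|f\|_{L^{n/2}}\,\inf\left\{\frac{\int_M|\nabla\varphi|_g^2f^{\frac{n-2}2}dv_g}{\int_M\varphi^2f^{\frac n2}dv_g}\ ;\ \varphi\in\mathcal C^\infty(M),\ \int_M\varphi f^{\frac n2}dv_g=0\right\}, $$
and we call $fg$ \emph{maximal} if $\bar\lambda_1(fg)=\Lambda_1(M,[g])$.

On surfaces, a maximal metric exists, and $f$ is smooth with finitely many zeros (Petrides \cite{P1}, Nadirashvili--Sire \cite{NS}). For $n\geq3$, critical metrics are given by $n$-harmonic maps into spheres \cite{KM}, that is by solutions of
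\begin{equation}\label{nharm}
-\dv_g\left(|\nabla\Phi|_g^{n-2}\nabla\Phi\right)=|\nabla\Phi|_g^n\,\Phi,\qquad |\Phi|=1 .
\end{equation}
Existence in these dimensions is the subject of Petrides \cite{P3} and Vinokurov \cite{V1}. With the strict inequality of \cite{P2}, their results give in every conformal class a maximal metric with $f=|\nabla\Phi|_g^2$, where $\Phi$ is a $\mathcal C^{1,\alpha}$ solution of \eqref{nharm}. This is a smooth Riemannian metric away from the zero set $Z$ of $f$.

Whether one obtains in this way a metric on $M$ in any reasonable sense depends on the size of $Z$, which these theorems do not control. It is pointed out in \cite{V1} that, for critical sets of $p$-harmonic maps, even positive measure is not excluded. The known results all suggest that $Z$ is small. It is finite on surfaces. In the related problem of Karpukhin--Stern \cite{KS}, where the Dirichlet energy is kept fixed, every maximizing measure has full support \cite{V2}. If $\Phi$ is weakly conformal, its critical set is discrete \cite{I}. We show that $Z$ can nevertheless be almost all of $M$.

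\begin{theo}\label{theomain}
Let $(M,g_0)$ be a closed connected Riemannian manifold of dimension $n\geq7$ and let $\Omega\subset M$ be a non-empty open set. There are a smooth metric $g$, equal to $g_0$ outside $\Omega$, and a function $f\in\mathcal C^\infty_c(\Omega)$, $f\geq0$, such that the maximal metrics for $\Lambda_1(M,[g])$ are exactly the positive multiples of $fg$.

Moreover $f=|\nabla\Phi|_g^2$ for a smooth $n$-harmonic map $\Phi:M\to\Sp^{4n-20}$, and the set $\{f>0\}$ is diffeomorphic to $\R\times\Sp^3\times\T^{n-4}$.
\end{theo}

Hence no manifold of dimension $n\geq7$ has the property that each of its conformal classes contains a maximal metric which is positive almost everywhere, or even on a dense set. The maximal metric may also retain no information on the rest of the manifold:

\begin{theo}\label{theoblind}
The metric $g$ of Theorem \ref{theomain} can be chosen so that the following holds. If $g'$ is a smooth metric which equals $g$ on $\Omega$ and is $\mathcal C^0$-close enough to $g$, then $\Lambda_1(M,[g'])=\Lambda_1(M,[g])$, with the same maximal metrics. Furthermore, on any finitely many closed connected manifolds of the same dimension $n\geq 7$, there are conformal classes whose unique maximal metrics are isometric to each other on the sets where they are positive.
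\end{theo}

Notice that $g$ is far from $g_0$ inside $\Omega$. We do not know what happens for $3\leq n\leq6$, for real-analytic metrics, or for generic ones.

\medskip

There are two difficulties. The first is that all the coordinates of $\Phi$ must become constant at the same time, which unique continuation \cite{A} forbids for uniformly elliptic equations with smooth coefficients. For $p$-harmonic functions in Euclidean space, unique continuation holds in the plane \cite{Man} and is open in higher dimensions \cite{GM,Zh}; we do not decide that question. From the counterexamples of Pli\'s \cite{Pl} and Miller \cite{Mi} we take the idea of a solution which passes through infinitely many modes of increasing frequency in finite time (see \cite{Mar} for quasilinear equations). Their coefficients are not Lipschitz. Here the metric is smooth, so the oscillations of the coefficients have to be produced by the weight $|\nabla\Phi|^{n-2}$ itself.

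The second difficulty is that such a map gives only a critical metric, whereas we need the global maximum. Hersch's trick \cite{H} cannot be applied to $\Phi$ alone, since $\Phi$ is far from being an immersion. We apply it to a family which deforms $\Phi$ into an immersion as the M\"obius parameter leaves the origin. The energy of this family is controlled with the help of Berger spheres with large first eigenvalue, as in Urakawa \cite{U} and Tanno \cite{Tan}.

\medskip

In Section \ref{sec1} we explain how to solve \eqref{nharm} for the metric when the map is prescribed. In Section \ref{sec2} we construct a solution on a cylinder which is constant near one end. In Section \ref{sec3} we insert two such cylinders in $M$ and prove the theorems.

\section{Prescribing an $n$-harmonic map}\label{sec1}

We write $\HH=\mathbb C\oplus\mathbb C\jj$ for the quaternions, $\Sp^3\subset\HH$ for the unit ones, and $\T^2=\R^2/2\pi\Z^2$. Inverse metrics are written as sums of squares of vector fields. From now on
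$$ n\geq7,\qquad d=n-6,\qquad N=4(d+1)\geq n+1 . $$

\subsection{A fibre with large first eigenvalue}
Let
$$ P=\left\{y=(y_0,\dots,y_d)\in(\Sp^3)^{d+1}\ ;\ y_a\in y_0e^{i\R}\text{ for all }a\right\},\qquad \Psi(y)=\frac{y}{\sqrt{d+1}}\in\Sp^{N-1}. $$
Then $P\cong\Sp^3\times\T^d$ has dimension $n-3$. Let $E_1,E_2,E_3$ generate the left multiplication of $y$ by $e^{it},e^{\jj t},e^{i\jj t}$. Let $F_a$ generate the right multiplication of $y_a$ by $e^{it}$, and let $F$ be the mean of the $F_a$. These fields preserve the invariant measure $dy$ of $P$. For $0<b<1$ we set $\rho=(b(3-b)^2)^{-1/2}$, which is a diffeomorphism from $(0,1)$ to $(\frac12,\infty)$, and
$$ h_\rho^{-1}=\frac1{\lambda_\star}\Big(bE_1^2+\frac{3-b}2(E_2^2+E_3^2)+3\sum_{a=0}^d(F_a-F)^2\Big),\qquad \lambda_\star=3+\frac{3d}{d+1}<6 . $$
We normalize $dy$ so that the volume form of $h_\rho$ is $\rho\,dy$. Notice that left multiplication by $e^{it}$ is an isometry of $h_\rho$.

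\begin{cl}\label{clfibre}
For every $\rho>\frac12$ we have $\lambda_1(h_\rho)=1$, and the eigenspace is spanned by the $N$ coordinates of $\Psi$. These are orthogonal, with mean square $1/N$. The map $\Psi$ is a minimal embedding into $\Sp^{N-1}$.
\end{cl}

\begin{proof}
The space $L^2(P)$ is spanned by joint eigenfunctions which have degree $l$ on $\Sp^3$, weight $l'$ for $E_1$ and weight $\nu\in\Z^{d+1}$ for $(F_a)$. Here $l'$ and $\sum\nu_a$ belong to $\{-l,-l+2,\dots,l\}$. The eigenvalue of $\lambda_\star\Delta_{h_\rho}$ on such a function is
$$ \frac{3-b}2\big(l(l+2)-l'^2\big)+bl'^2+3\Big(|\nu|^2-\frac{(\sum\nu_a)^2}{d+1}\Big). $$
If $l\geq2$ it is at least $(3-b)l+bl^2>6$. If $l=0$ it is $0$ or at least $6$. If $l=1$ it is $\lambda_\star$ for $|\nu|=1$, which gives the coordinates of $\Psi$, and exceeds $6$ otherwise. Each $y_a$ is uniformly distributed on $\Sp^3$, and $y_a\mapsto-y_a$ preserves $dy$, whence the orthogonality. Finally, the metric induced by $\Psi$ has inverse $\sum E_i^2+(d+1)\sum(F_a-F)^2$. For this metric all coordinates of $\Psi$ have eigenvalue $d+3$, so $\Psi$ is minimal by Takahashi's criterion \cite{Tak}.
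\end{proof}

We set $L=\T^2\times P\cong\Sp^3\times\T^{n-4}$, with points $(x,y)$.

\subsection{Solving for the metric}
Let $I$ be an interval. On $I\times\T^2$, with coordinates $(t,x)$, the symbols $\nabla$ and $\dv$ are Euclidean. A \emph{triple} $(V,w,B)$ consists of smooth functions $V$ with values in $\HH\setminus\{0\}$, $w>0$, and $B=(0,B_1,B_2)$ with $B_l\in\im\HH$. For a quaternionic function $U$ we put $DU=\nabla U+UB$. Since $\nabla(U\bar V)=DU\,\bar V+U\,\overline{DV}$, we have
\begin{equation}\label{idJ}
\big(D\cdot(wDV)\big)\bar V=\dv J+w\ell_0|V|^2,
\end{equation}
where
$$ J=w\im(DV\,\bar V),\qquad \ell_0=\frac{\frac12\dv(w\nabla|V|^2)-w|DV|^2}{w|V|^2}. $$
The triple is \emph{conservative} if $\dv J=0$. In that case $D\cdot(wDV)=w\ell_0V$. When $\ell_0>0$ we also set
$$ e_0=|DV|^2+\ell_0|V|^2,\qquad \rho_0=w\,\ell_0^{\frac{n-3}2}e_0^{-\frac{n-2}2}. $$
The functions $\ell_0$ and $\rho_0$ are unchanged by the scaling $(V,w)\mapsto(cV,c^{n-2}w)$.

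Let $B_l^\sharp$ be the combination of the $E_i$ which generates left multiplication by $B_l$. For functions $\ell>0$ and $\rho>\frac12$ of $(t,x)$, let $g(B,\ell,\rho)$ be the metric on $I\times L$ with inverse
$$ \partial_t^2+\sum_{l=1}^2(\partial_{x_l}+B_l^\sharp)^2+\ell\,h_\rho^{-1}. $$
Its volume form is $\rho\,\ell^{-\frac{n-3}2}dt\,dx\,dy$.

\begin{cl}\label{clrealize}
Let $(V,w,B)$ be conservative with $|V|<1$. Put $\Phi_0=\sqrt{1-|V|^2}$ and
$$ \ell=\frac{\ell_0+|DV|^2+|\nabla\Phi_0|^2}{1-|V|^2},\qquad e=|DV|^2+|\nabla\Phi_0|^2+\ell|V|^2,\qquad \rho=w\,\ell^{\frac{n-3}2}e^{-\frac{n-2}2}. $$
If $\ell>0$ and $\rho>\frac12$, then $\Phi=(\Phi_0,V\Psi)$ solves \eqref{nharm} for $g=g(B,\ell,\rho)$, and $|\nabla\Phi|_g^2=e$.
\end{cl}

\begin{proof}
We have $(\partial_{x_l}+B_l^\sharp)(U\Psi)=(D_lU)\Psi$, $\Delta_{h_\rho}\Psi=\Psi$ and $|\nabla\Psi|_{h_\rho}=1$. Hence $|\nabla\Phi|^2_g=e$ and $|\nabla\Phi|_g^{n-2}dv_g=w\,dt\,dx\,dy$. All the vector fields involved preserve $dt\,dx\,dy$, so the equation for $V\Psi$ reads $D\cdot(wDV)=w(\ell-e)V$. It holds because $\ell-e=\ell_0$. The difference of the two sides of \eqref{nharm} is always orthogonal to $\Phi$. As $\Phi_0\neq0$, its first coordinate vanishes too.
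\end{proof}

\section{An $n$-harmonic map which becomes constant}\label{sec2}

Let $\gamma_0=(n-1)^{-1/2}$. This section is devoted to the following statement.

\begin{prop}\label{propend}
There are $T>0$ and a smooth metric $g_\star$ on $[0,T+1]\times L$ with the following property. For every small $\eta>0$ there are a smooth metric $g_\eta$ on this cylinder and a smooth map $\Phi_\eta=(\sqrt{1-|U_\eta|^2},U_\eta)$ into $\Sp^N$, which is $n$-harmonic for $g_\eta$, such that:
\begin{enumerate}[(i)]
\item near $t=0$, $g_\eta=g(0,1,1)$ and $U_\eta=\sech(s)\Psi$, where $s=\gamma_0t-\log\eta$;
\item $\nabla\Phi_\eta\neq0$ for $t<T$, while $U_\eta=0$ and $g_\eta=g_\star$ for $t\geq T$;
\item $g_\eta\to g_\star$ uniformly and $\|U_\eta\|_{\mathcal C^1}=O(\eta)$ as $\eta\to0$.
\end{enumerate}
\end{prop}

\subsection{One cycle}
We first work with $B=0$ and build approximate solutions. The defects of a pair $(V,w)$ are
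$$ \cE=\frac{(\dv(w\nabla V)-wV)\bar V}{w|V|^2},\qquad \cD=\log w-\frac{n-2}2\log(|\nabla V|^2+|V|^2). $$
The pair is \emph{balanced} if $\int_{\T^2}w|V|^2\im\cE\,dx=0$ for all $t$. Both defects vanish for the \emph{plane waves} of frequency $k\in\Z^2$ and amplitude $c>0$:
$$ V=ce^{-\gamma t+ik\cdot x},\qquad w=(n\gamma^2|V|^2)^{\frac{n-2}2},\qquad (n-1)\gamma^2=|k|^2+1 . $$
The key point is that the frequency can be raised at the cost of a defect smaller than any given power of $1/|k|$.

\begin{prop}\label{propcycle}
There is $c_0>0$, and for every integer $r$ there is $K_r$, with the following property. Let $k\in\Z^2$ and $K=|k|\geq K_r$. There is a smooth balanced pair on $[0,t_1]\times\T^2$, with $t_1\leq K^{-4/5}$, which is the plane wave of frequency $k$ and amplitude $1$ near $t=0$, and a plane wave of frequency $k'$ near $t=t_1$. It satisfies $c_0K^{9/10}\leq|k'|-K\leq K$ and:
\begin{enumerate}[(i)]
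\item $\|\cE\|_{\mathcal C^r}+\|\cD\|_{\mathcal C^r}\leq K^{-r}$;
\item the derivatives of order $j\leq r$ of $V/|V|$, $\nabla\log|V|$ and $\nabla\log w$ are at most $K^{j+2}$, and the oscillation of $\log(w|V|^2)$ on each $\{t\}\times\T^2$ is at most $1$;
\item $|V|\leq2$, and $|V|\leq\exp(-K^{1/20})$ at $t=t_1$.
\end{enumerate}
\end{prop}

The idea is the following. A long-wave modulation of the plane wave grows and saturates. It makes the weight oscillate, and in this weight a slightly higher frequency decays more slowly and takes over. The modulation is then displaced by a shorter one. The latter has a much smaller amplitude, so it can be removed by a second change of frequency which gives back only half of the gain.

\subsection{Slow modulations of a plane wave}
Fix $k$, with $K$ and $\gamma$ as above, and let $(x_\perp,x_\parallel)$ be orthonormal coordinates with $k\cdot x=Kx_\parallel$. We use the scaling of Newell--Whitehead \cite{NW} and Segel \cite{Se}:
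$$ \delta=K^{-\frac1{100}},\qquad\eps=\delta^3,\qquad X=\eps Kx_\perp,\qquad Y=\eps^2Kx_\parallel,\qquad\tau=\eps^2K^2t/\gamma . $$
We also set $\alpha=\sqrt{2/n}$ and $\beta=1-\frac2n$, both in $(0,1)$.

Consider frequencies $k_1,k_2\in\Z^2$ and $\omega_1,\omega_2\in2\Z^2$, and write
$$ k_a\cdot x=k\cdot x+\kappa_aX+\mu_aY,\qquad \xi_j=\omega_j\cdot x=q_jX+\nu_jY . $$
We look for $V=V_1+V_2\jj$ and $w$ of the form
\begin{equation}\label{ansatz}
V_a=c_a\,e^{-\gamma t+ik_a\cdot x+v_a},\qquad w=(n\gamma^2|c|^2)^{\frac{n-2}2}e^{-(n-2)\gamma t+\psi}.
\end{equation}
Here $c=(c_1,c_2)\in\R^2\setminus\{0\}$ depends on $\tau$. For each $\tau$, the functions $v_a$ and $\psi$ belong to the algebra $\mathcal P$ of trigonometric polynomials in $(\xi_1,\xi_2)$ with real Fourier coefficients. Moreover $\psi$ is real and $\langle v_a\rangle=0$, where $\langle\cdot\rangle$ is the mean in $\xi$.

Such a pair is balanced as soon as $k_1-k_2\notin2\Z^2$. Indeed, with $A_a=\dv(w\nabla V_a)-wV_a$,
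$$ w|V|^2\cE=A_1\bar V_1+A_2\bar V_2+(A_2V_1-A_1V_2)\jj . $$
The imaginary part of $A_a\bar V_a$ is odd in $x$, and the frequencies of the last term lie in $k_1+k_2+2\Z^2$, which does not contain $0$.

Put $m_a=c_a^2/|c|^2$ and $m=m_2$. A hat denotes the mean with these weights, as in $\hat v=m_1v_1+m_2v_2$. Let
$$ u_a=\log c_a+i\kappa_aX+i\mu_aY+v_a,\qquad\phi=(n-2)\log|c|+\psi ; $$
only their derivatives will occur. A direct computation gives $A_a=\eps^2K^2w\cF_aV_a$ and
\begin{align}
\cF_a&=u_{XX}+u_X^2+\phi_Xu_X+i(2u_Y+\phi_Y)-nu_\tau-\phi_\tau+\eps^2\mathcal R_a,\label{eqF}\\
\cD&=\psi-\frac{n-2}2\log\sum_am_ae^{2\re v_a}(1+\eps^2\mathcal R_a'),\label{eqD}
\end{align}
where $u=u_a$ and, with $\varkappa=K^2/\gamma^2\in(0,n)$,
\begin{align*}
\mathcal R_a&=u_{YY}+u_Y^2+\phi_Yu_Y+\varkappa(u_{\tau\tau}+u_\tau^2+\phi_\tau u_\tau),\\
\mathcal R_a'&=\tfrac\varkappa n\left(|u_X|^2+2\im u_Y-2\re u_\tau+\eps^2|u_Y|^2+\eps^2\varkappa|u_\tau|^2\right).
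\end{align*}
Let $\mathcal Tu=\alpha^{-2}\re u+i\alpha^{-1}\im u$; this is a bijection of $\mathcal P$. If $\phi=(n-2)\re u$, $G=\mathcal Tu$ and $H=\re G$, then $\mathcal T$ maps the right-hand side of \eqref{eqF}, without its last term, to
\begin{equation}\label{eqG}
G_{XX}+\tfrac{2i}\alpha G_Y+G_X^2+\beta H_X^2-n(G+\beta H)_\tau .
\end{equation}

We fix a transcendental number $q>100$ and the base values
$$ \bar q_1=1,\qquad\bar q_2=q,\qquad\bar\nu_j=-\tfrac\alpha2\bar q_j^2 . $$
At these values, the operators $\mathcal M=\partial_X^2+\frac{2i}\alpha\partial_Y$ and $\mathcal L=\partial_X^2+2i\partial_Y$ multiply $e^{i(j_1\xi_1+j_2\xi_2)}$ by
$$ j_1+j_2q^2-(j_1+j_2q)^2\qquad\text{and}\qquad\alpha(j_1+j_2q^2)-(j_1+j_2q)^2 $$
respectively. Since $q$ is transcendental and $0<\alpha<1$,
\begin{equation}\label{kernels}
\ker\mathcal M=\mathrm{span}(1,e^{i\xi_1},e^{i\xi_2}),\qquad\ker\mathcal L=\mathrm{span}(1).
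\end{equation}

We now compute the Taylor series of a slow manifold. Its variables are two real amplitudes $z_1,z_2$ of weight $1$, the parameters $\kappa_a$, $q_j-\bar q_j$, $\nu_j-\bar\nu_j$ of weight $2$, $\mu_a$ of weight $4$, and $\eps^2$ of weight $6$. The coefficients of the series are polynomials in $m$ and $\varkappa$. A superscript $(\cdot)$ denotes the part of a given weight.

\begin{cl}\label{clformal}
There are formal series $v_a,\psi$ with values in $\mathcal P$ and real formal series $\Gamma_a,Z_j$, without constant terms, which solve $\cF_1=\cF_2=\cD=0$ when $\partial_\tau$ is computed from
\begin{equation}\label{ode}
z_j'=Z_j,\qquad c_a'=\Gamma_ac_a,\qquad\text{so that}\quad m'=2m(1-m)(\Gamma_2-\Gamma_1).
\end{equation}
They are unique if we require that $\psi$ be real, that $\langle v_a\rangle=0$, that the coefficient of $\cos\xi_j$ in $\psi$ be $2\beta z_j$, and that
$$ \mathcal Tv_a^{(1)}=\sum_jz_je^{i\xi_j},\qquad\psi^{(1)}=(n-2)\re v_a^{(1)},\qquad\Gamma_a^{(1)}=Z_j^{(1)}=0 . $$
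Moreover:
\begin{enumerate}[(a)]
\item $Z_j=z_jR_j$, where $R_j$ and $\Gamma_a$ are even in $z_1$ and in $z_2$;
\item at $z=0$, $v_a=0$ and $\psi$ is independent of $\xi$;
\item at $m_a=1$, the series $v_a,\psi,\Gamma_a,Z_j$ do not depend on the frequency of the other component.
\end{enumerate}
\end{cl}

\begin{proof}
The equations hold in weight $1$ by \eqref{eqG} and \eqref{kernels}. In a given weight $\geq2$, the terms of that weight must solve
\begin{gather*}
\mathcal Lv_a+i\psi_Y-n\Gamma_a-(n-2)\hat\Gamma-\sum_jZ_j\,\partial_{z_j}(nv^{(1)}+\psi^{(1)})=\cdots,\\
\psi-(n-2)\re\hat v=\cdots .
\end{gather*}
The dots stand for elements of $\mathcal P$, real in the second line, which are determined by the terms of lower weight. The difference of the equations for $a=1,2$ prescribes $\mathcal L(v_2-v_1)-n(\Gamma_2-\Gamma_1)$. By \eqref{kernels} this determines $v_2-v_1$ and $\Gamma_2-\Gamma_1$. In their weighted mean we eliminate $\psi$ and apply $\mathcal T$. With $G=\mathcal T\hat v$ we obtain
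$$ \mathcal MG-n(n-1)\hat\Gamma-n\sum_jZ_j(e^{i\xi_j}+\beta\cos\xi_j)=\cdots . $$
The coefficients of $1$ and $e^{i\xi_j}$ determine $\hat\Gamma$ and $Z_j$. The remaining ones determine $G$ modulo $\ker\mathcal M$, and the normalizations determine the rest.

Property (a) follows from uniqueness and the symmetry $(z_j,\xi_j)\mapsto(-z_j,\xi_j+\pi)$. At $z=0$ the recursion produces only constants in $\xi$, which gives (b). At $m_a=1$ the equations $\cF_a=\cD=0$ form a closed system, solved by the same recursion, which gives (c).
\end{proof}

\subsection{The leading coefficients}
Define
$$ \sigma_j(\kappa)=-q_j^2-\tfrac2\alpha(\nu_j+\kappa q_j),\qquad p_a=\kappa_a^2+2\mu_a . $$
The series $\sigma_j(\kappa_a)$ starts in weight $2$, and $p_a$ has weight $4$.

\begin{cl}\label{clcoeff}
There are constants $b_{jl}\in(1,2)$ such that, modulo terms of weight at least $4$ and $6$ respectively,
\begin{align}
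\tfrac{3n-2}2R_j&=\sigma_j(\hat\kappa)-\tfrac\beta2\sum_lb_{jl}\,\bar q_l^2z_l^2,\label{eqR}\\
n(\Gamma_2-\Gamma_1)&=\alpha^2\sum_jz_j^2\big(\sigma_j(\kappa_2)-\sigma_j(\kappa_1)\big)-(p_2-p_1).\label{eqGamma}
\end{align}
\end{cl}

\begin{proof}
In the explicit coefficients below, $q_j$ stands for $\bar q_j$. By Claim \ref{clformal}(a), $R_j$ and $\Gamma_a$ contain only even weights.

We start with $\cF_2-\cF_1=0$. In weight $2$ it gives $v_2^{(2)}=v_1^{(2)}$ and $\Gamma_2^{(2)}=\Gamma_1^{(2)}$. Let
$$ \Sigma=2v^{(1)}+\psi^{(1)}=\sum_jz_j\left((1+\alpha)e^{i\xi_j}+(1-\alpha)e^{-i\xi_j}\right). $$
In weight $3$ it gives $\mathcal L(v_2-v_1)^{(3)}=-i(\kappa_2-\kappa_1)\Sigma_X$. Since $\mathcal Le^{\pm i\xi_j}=-q_j^2(1\mp\alpha)e^{\pm i\xi_j}$,
$$ (v_2-v_1)^{(3)}=-(\kappa_2-\kappa_1)\sum_j\frac{z_j}{q_j}\left(\frac{1+\alpha}{1-\alpha}e^{i\xi_j}-\frac{1-\alpha}{1+\alpha}e^{-i\xi_j}\right). $$
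In weight $4$ its mean gives
$$ n(\Gamma_2-\Gamma_1)^{(4)}+p_2-p_1=\big\langle(v_2-v_1)^{(3)}_X\,\Sigma_X\big\rangle=-2\alpha(\kappa_2-\kappa_1)\sum_jq_jz_j^2, $$
which is \eqref{eqGamma}.

Next, $v_2-v_1$ starts in weight $3$. Hence, modulo weight $4$ and constants in $\xi$, we have $\psi=(n-2)\re\hat v$, and by \eqref{eqG} the equation $\hat\cF=0$ becomes
$$ n(G+\beta H)_\tau=G_{XX}+\tfrac{2i}\alpha(G_Y+\hat\kappa G_X)+G_X^2+\beta H_X^2,\qquad G=\mathcal T\hat v . $$
In weight $2$, $\mathcal MG^{(2)}=-(G_X^{(1)})^2-\beta(H_X^{(1)})^2$ up to a constant. With $S=q_1^2+q_1q_2+q_2^2$ we find
\begin{align*}
G^{(2)}={}&-\sum_jz_j^2\Big(\big(\tfrac12+\tfrac\beta8\big)e^{2i\xi_j}+\tfrac\beta{24}e^{-2i\xi_j}\Big)-z_1z_2\Big(\big(1+\tfrac\beta4\big)e^{i(\xi_1+\xi_2)}+\frac{\beta q_1q_2}{4S}e^{-i(\xi_1+\xi_2)}\Big)\\
&-\frac\beta4z_1z_2\,\frac{q_1e^{i(\xi_1-\xi_2)}-q_2e^{i(\xi_2-\xi_1)}}{q_1-q_2},\\
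H^{(2)}={}&-\big(\tfrac12+\tfrac\beta6\big)\sum_jz_j^2\cos2\xi_j-z_1z_2\Big(\Big(1+\frac{\beta(q_1+q_2)^2}{4S}\Big)\cos(\xi_1+\xi_2)+\frac\beta4\cos(\xi_1-\xi_2)\Big).
\end{align*}
In weight $3$ we take the coefficient of $e^{i\xi_1}$. The left-hand side gives $n(1+\frac\beta2)Z_1=\frac{3n-2}2Z_1$, and the linear terms give $\sigma_1(\hat\kappa)z_1$. The term $2G_X^{(1)}G_X^{(2)}$ gives $\frac\beta2q_1q_2z_1z_2^2$, and $2\beta H_X^{(1)}H_X^{(2)}$ gives
$$ -\tfrac\beta2\big(1+\tfrac\beta3\big)q_1^2z_1^3-\tfrac\beta2q_2\Big(q_1+q_2+\frac\beta4\Big(\frac{(q_1+q_2)^3}S+q_2-q_1\Big)\Big)z_1z_2^2 . $$
Since $(q_1+q_2)^3+(q_2-q_1)S=q_2(3S-q_2^2)$, and by symmetry in the indices, \eqref{eqR} holds with
$$ b_{jj}=1+\tfrac\beta3,\qquad b_{jl}=1+\tfrac\beta4\big(3-q_l^2/S\big)\quad(l\neq j).\qedhere $$
\end{proof}

\subsection{Proof of Proposition \ref{propcycle}}
We truncate all the series at weight $r'=100(2r+3)$. Constants may depend on $r$, and $o(1)$ refers to $K\to\infty$. Every variable of weight $j$ will be $O(\delta^j)$.

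Along a solution $(z,c)$ of the truncated system \eqref{ode}, $\cF_a$ and $\cD$ are analytic functions of the variables which vanish up to weight $r'$. So they are $O(\delta^{r'})$, together with their derivatives in $(\tau,\xi)$. A derivative in $(t,x)$ costs a factor $O(K)$. Hence the pair \eqref{ansatz} satisfies
\begin{equation}\label{defect}
\|\cE\|_{\mathcal C^r}+\|\cD\|_{\mathcal C^r}=O(K^{r+2}\delta^{r'})=O(K^{-r-1}).
\end{equation}
We may also change $z$ by $O(\delta^{r'})$, or $c$ by $O(\delta^{r'}|c|)$, at any time. Indeed, interpolate between the two solutions with a cut-off on a $\tau$-interval of length $1$. The pair \eqref{ansatz} depends smoothly on $(z,c)$, including where some $c_a$ vanishes, so \eqref{defect} persists. Notice that the sets $\{z_j=0\}$ and $\{c_a=0\}$ are invariant. While $c_a=0$ we may change $k_a$ without changing the pair, by Claim \ref{clformal}(c).

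Put $I_j=\frac\beta2\bar q_j^2z_j^2\delta^{-2}$ and $A=2\alpha^2/\beta$. For a frequency $k_a$, write $\sigma_j(\kappa_a)=\delta^2s_j(k_a)$ and $p_a=\delta^4p(k_a)$. As long as $I_1,I_2$ are bounded, Claim \ref{clcoeff} gives
\begin{align}
\tfrac{3n-2}4(\log I_j)'&=\delta^2\big(\hat s_j-b_{j1}I_1-b_{j2}I_2+o(1)\big),\label{odeI}\\
n\big(\log\tfrac{c_2}{c_1}\big)'&=\delta^4\Big(A\sum_j\frac{I_j}{\bar q_j^2}\big(s_j(k_2)-s_j(k_1)\big)-p(k_2)+p(k_1)+o(1)\Big).\label{odec}
\end{align}
We use three frequencies $k^0=k$, $k^1$, $k^2$. We choose them, and $\omega_1,\omega_2$, so that up to $o(1)$
\begin{gather*}
s_1(k^0)=1,\qquad s_1(k^1)=2,\qquad s_2(k^1)=20,\qquad s_2(k^2)=-1,\\
p(k^0)=0,\qquad p(k^1)=A/4,\qquad p(k^2)=A/8 .
\end{gather*}
With $q_j=\bar q_j$, the first line determines successively $\nu_1$, the value of $\kappa$ for $k^1$, $\nu_2$, and the value of $\kappa$ for $k^2$. The second line determines the values of $\mu$. All these have the required sizes. We then move the vectors by $O(1)$ so that $\omega_j\in2\Z^2$, $k^1,k^2\in\Z^2$ and $k^0-k^1,k^1-k^2\notin2\Z^2$. This changes the parameters by $O(\eps^{-2}K^{-1})=O(\delta^{94})$.

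\medskip
\textbf{STEP 1: the long modulation appears.} Start with $k_1=k^0$, $k_2=k^1$, $c=(1,0)$ and $z=0$. This is exactly the initial plane wave. Set $z_1=\delta^{r'}$. If $I_2=0$ and $1\leq\hat s_1\leq2$, the bracket in \eqref{odeI} for $j=1$ is at least $\frac13+o(1)$ when $I_1\leq\frac13$, and is negative when $I_1=3$. So $I_1$ enters $[\frac13,3]$ and stays there during this step and the next one.

\textbf{STEP 2: the frequency goes up.} Set $c_2=\delta^{r'}c_1$. The bracket in \eqref{odec} is at least $\frac A3-\frac A4+o(1)>0$. Wait until $c_1\leq\delta^{r'}c_2$, set $c_1=0$, and replace $k_1$ by $k^2$.

\textbf{STEP 3: the short modulation displaces the long one.} Now $\hat s_1=2$ and $\hat s_2=20$ up to $o(1)$. Set $z_2=\delta^{r'}$. The bound $I_1\leq3$ persists. The bracket in \eqref{odeI} for $j=2$ is at least $2+o(1)$ when $I_2\leq6$, and is negative when $I_2=21$. So $I_2$ enters $[6,21]$ and stays there. From then on the bracket for $j=1$ is at most $-4+o(1)$. Wait until $z_1\leq\delta^{r'}$ and set $z_1=0$.

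\textbf{STEP 4: the frequency goes partly down.} Set $c_1=\delta^{r'}c_2$. The bound $I_2\leq21$ persists, so the bracket in \eqref{odec} is at most
$$ A\Big(\frac{21^2}{q^2}-\frac18\Big)+o(1)<0 . $$
Wait until $c_2\leq\delta^{r'}c_1$ and set $c_2=0$. Now $\hat s_2=-1+o(1)$, so $I_2$ decays. Wait until $z_2\leq\delta^{r'}$ and set $z_2=0$.

\medskip
At this point, by Claim \ref{clformal}(b), $V$ is a multiple of $e^{-\gamma't+ik^2\cdot x}$ for a constant $\gamma'$, and $\psi$ is constant. Here $(n-1)\gamma'^2-|k^2|^2-1=\eps^2K^2\cF_1$, and $\cF_1,\cD=O(\delta^{r'})$. So on a $\tau$-interval of length $1$ the pair differs from an exact plane wave of frequency $k'=k^2$ by a relative error $O(\delta^{r'})$. We pass to this plane wave with a cut-off, which preserves balance and \eqref{defect}. We have
$$ |k'|^2=K^2\Big(1+\big(\tfrac A8+o(1)\big)\eps^2\delta^4\Big),\qquad\eps^2\delta^4=K^{-1/10}, $$
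which gives the bounds on $|k'|-K$.

Each step takes a time $O(\delta^{-4}\log\frac1\delta)$ in $\tau$. So the total time in $\tau$ lies in $[1,\delta^{-5}]$, and $t_1=O(K^{-1}\delta^{-11})\leq K^{-4/5}$. Property (i) is \eqref{defect}. Property (ii) follows from \eqref{ansatz}, since $v_a,\psi=O(\delta)$ and all derivatives in $(\tau,\xi)$ are bounded. Finally $(\log|c|)'=O(\delta^2)$, whereas $\gamma t\geq\tau\delta^{-6}/n$. This gives (iii). \qed

\subsection{Proof of Proposition \ref{propend}}
\ 

\textbf{STEP 1: infinitely many cycles.} Start at $t=0$ from a plane wave with a large frequency $k$. Apply Proposition \ref{propcycle} repeatedly, after translation and scaling. Let $K^{(j)}$ be the norm of the $j$-th frequency. Then $K^{(j)}\geq cj^{10}$ for some $c>0$, so the cycles fill a bounded interval $[0,T)$. In the $j$-th cycle we use an order $r_j\geq4$, where $r_j\to\infty$ so slowly that $K^{(j)}\geq K_{r_j}$.

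Call a function \emph{moderate} if each of its derivatives is bounded on the $j$-th cycle by $O((K^{(j)})^C)$ for some $C$ depending on the derivative. Call it \emph{negligible} if this holds for every negative $C$. The product of a moderate and a negligible function is negligible, and negligible functions extend smoothly by $0$ to $t\geq T$. By construction $V/|V|$, $\nabla\log|V|$ and $\nabla\log w$ are moderate, while $\cE$, $\cD$ and $V$ are negligible.

\textbf{STEP 2: a conservative triple.} Since the pair is balanced, we can solve $(\partial_{x_1}^2+\partial_{x_2}^2)\varphi=w|V|^2\im\cE$ on each torus. Put
$$ B=-\frac{\bar V\,(\nabla_x\varphi)\,V}{w|V|^4}. $$
Then $J=w\im(\nabla V\,\bar V)-\nabla_x\varphi$, so $(V,w,B)$ is conservative. The function $\nabla_x\varphi$ is the convolution of $w|V|^2\im\cE$ with a fixed integrable kernel. By Proposition \ref{propcycle}(ii), $B$ is therefore negligible, and $|B|\leq C\|\cE\|_\infty$ on each torus. From \eqref{idJ},
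$$ \ell_0=1+\re\cE+\frac{|\nabla V|^2-|DV|^2}{|V|^2},\qquad e_0=|\nabla V|^2+(1+\re\cE)|V|^2 . $$
Hence $\ell_0-1$ and $\rho_0-1$ are negligible. They are at most $\frac14$ in absolute value if $|k|$ is large enough.

\textbf{STEP 3: back to the lowest mode.} We extend the triple to $t\leq0$ by
$$ B=-ib(t)k,\qquad V=R(t)e^{ik\cdot x},\qquad w=(n\gamma^2R^2)^{\frac{n-2}2}, $$
where $R'=-\gamma R$ and $(n-1)\gamma(t)^2=1+(1-b(t))^2|k|^2$. The function $b$ takes values in $[0,1]$, vanishes near $t=0$, and equals $1$ for $t$ very negative. This triple is conservative, with
$$ \ell_0=1-(n-1)\gamma',\qquad e_0=R^2\big(n\gamma^2-(n-1)\gamma'\big). $$
If $b$ varies slowly enough, $|\ell_0-1|$ and $|\rho_0-1|$ remain at most $\frac14$. We translate $t$, rename $T$ accordingly, and rescale, so that $b=1$ and $R=e^{-\gamma_0t}$ for $t\leq1$. The metric $g_\star=g(B,\ell_0,\rho_0)$ extends smoothly by $g(0,1,1)$ to $t\geq T$.

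\textbf{STEP 4: the spherical target.} Let $\zeta(t)$ be a cut-off equal to $1$ near $t=0$ and to $0$ for $t\geq1$. Put
$$ V_\eta=\frac{2\eta}{1+\zeta\eta^2|V|^2}\,V,\qquad w_\eta=\Big(\frac{2\eta}{1+\zeta\eta^2|V|^2}\Big)^{n-2}w . $$
The triple $(V_\eta,w_\eta,B)$ is conservative, because its current vanishes for $t\leq1$ and is a constant multiple of $J$ for $t\geq1$. Let $\ell,e,\rho$ be the functions attached to it by Claim \ref{clrealize}. For $t\geq1$,
$$ \ell-\ell_0=e,\qquad \frac{e-4\eta^2e_0}{|V_\eta|^2}=e+\frac{|\nabla|V_\eta||^2}{1-|V_\eta|^2}, $$
and $e_0/|V|^2\geq\frac34$ is moderate. It follows that $\ell-1$ and $\rho-1$ are negligible, and that $\ell-\ell_0$ and $\rho-\rho_0$ are $O(\eta^2)$ uniformly. The last bound is clear on $[0,1]$ as well. So for small $\eta$, Claim \ref{clrealize} provides $g_\eta=g(B,\ell,\rho)$ and $U_\eta=V_\eta\Psi$. Both extend smoothly across $t=T$, and \eqref{nharm} holds there by continuity. This proves (ii) and (iii).

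Near $t=0$ we have $|V_\eta|=\sech s$ and $w_\eta=(n\gamma_0^2\sech^2s)^{\frac{n-2}2}$, from which one computes $\ell=\rho=1$. Finally we change coordinates on the whole cylinder by $(x,y)\mapsto(x,e^{ik\cdot x}y)$. Near $t=0$ this turns $\partial_{x_l}+B_l^\sharp$ into $\partial_{x_l}$, preserves $h_1$, and turns $U_\eta$ into $\sech(s)\Psi$. This proves (i). \qed

\section{The maximal metric}\label{sec3}

\subsection{M\"obius images of a suspension}
Let $N'=\max(N+4,2n)$ and $\theta_\star=\frac2{n-1}$. For $0\leq\theta\leq\theta_\star$ define
$$ \Psi_\theta=\Big(\sqrt{1-\theta}\,\Psi,\ \sqrt{\theta/2}\,e^{ix_1},\ \sqrt{\theta/2}\,e^{ix_2},\ 0\Big):L\to\Sp^{N'-1}. $$
By Claim \ref{clfibre} and Takahashi's criterion, $\Psi_{\theta_\star}$ is a minimal embedding.

For $b$ in the open unit ball of $\R\times\R^{N'}$, let $G_b$ be the standard M\"obius transformation of $\Sp^{N'}$ with $G_b(0)=b$. We use on this ball the coordinates $(s_0,v)\in\R\times\{|v|<1\}$, centred at $0$, in which the conformal factor of $G_b$ at a point $(Y_0,Y)$ of the sphere is
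\begin{equation}\label{factor}
\frac{\sqrt{1-|v|^2}}{\cosh s_0-Y_0\sinh s_0+v\cdot Y}.
\end{equation}
From now on $\langle\cdot\rangle$ is the mean over $L$ for $dx\,dy$. For a positive function $W$ on $\R$ we set
$$ \cK_\theta(s,v)=\Big\langle\Big(\frac{\sqrt{1-|v|^2}}{\cosh s+v\cdot\Psi_\theta}\Big)^n\Big\rangle,\qquad H_\theta(s_0,v)=\int_\R W(s)\cK_\theta(s-s_0,v)\,ds . $$
At $v=0$ these do not depend on $\theta$, and we drop the index. Let $\omega=\int_\R\sech^ns\,ds$.

\begin{cl}\label{clmobius}
There are $c>0$ and $v_0,\vartheta\in(0,1)$, depending only on $n$, such that:
\begin{enumerate}[(i)]
\item if $|W'|\leq W$ and $|v|\leq v_0$, then $H_\theta(s_0,v)\leq(1-c|v|^2)H(s_0,0)$;
\item $\int_\R\cK_{\theta_\star}(s,v)ds$ is at most $\omega$ for all $v$, and at most $\vartheta\omega$ for $|v|\geq v_0$;
\item if $W$ is smooth, even, non-constant and non-increasing on $\R_+$, then $H(s_0,0)$ is even, strictly decreasing on $\R_+$, and has negative second derivative at $0$.
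\end{enumerate}
\end{cl}

\begin{proof}
(i) The coordinates of $\Psi_\theta$ are orthogonal, with mean zero and mean square at most $\max(\frac1N,\frac{\theta_\star}4)\leq\frac1{n+1}$. For $|v|\leq\frac12$, Taylor's formula therefore gives
$$ \cK_\theta(s,v)\leq\sech^ns\left(1-\tfrac n2|v|^2\tanh^2s+C|v|^3\right). $$
We integrate this against $W(s+s_0)$, which lies between $e^{-|s|}W(s_0)$ and $e^{|s|}W(s_0)$.

(ii) Let $\mathcal C=\{e^s\Psi_{\theta_\star}\}\subset\R^{N'}$. This is a minimal cone of dimension $n$. Put $\Theta(Y,R)=R^{-n}\mathrm{Vol}(\mathcal C\cap\bar B(Y,R))$ and $r=\sqrt{1-|v|^2}$. Up to a fixed factor, the integral in (ii) equals
$$ \int_{\mathcal C}\Big(\frac{2r}{r^2+|Y+v|^2}\Big)^n=\int_0^\infty\Theta(-v,rR)\,R^n\,\Big|\frac d{dR}\Big(\frac2{1+R^2}\Big)^n\Big|\,dR . $$
By the monotonicity formula \cite[\S17]{Si}, $\Theta(Y,R)$ is non-decreasing in $R$, with limit $\Theta(0,1)$. This gives the first bound.

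Suppose that $\Theta(Y,1)=\Theta(0,1)$ for some $Y\neq0$. By the equality case of the monotonicity formula, $Y$ is tangent to $\mathcal C$ outside a ball, hence everywhere. Then $\varphi=Y\cdot\Psi_{\theta_\star}$ is a non-zero solution of $\nabla^2\varphi=-\varphi\,h$ for the induced metric $h$ of $L$. By Obata's theorem \cite{O}, $L$ would be a sphere, which is false. By upper semi-continuity, $\Theta(Y,1)$ thus stays below $\Theta(0,1)$ by a fixed amount on $\{v_0\leq|Y|\leq1\}$. Using this for $R\leq1$ in the integral gives the second bound.

(iii) The derivative of $H(s_0,0)$ is $\int_0^\infty W'(s)\big(\sech^n(s-s_0)-\sech^n(s+s_0)\big)ds$.
\end{proof}

\subsection{The metric and the map}
The parameters are chosen in the order in which they appear. We write $E(F)$ for $\int_M|\nabla F|_g^ndv_g$ divided by the constant $\int_Ldx\,dy$, and we normalize energies on subsets in the same way.

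\medskip
\textbf{The two ends.} If a closed manifold embeds in $\R^j$ as a hypersurface, then its product with a circle embeds in $\R^{j+1}$. So $L$ embeds in a coordinate ball of $\Omega$. Remove from $M$ a thin open tubular neighbourhood of it. Two compact manifolds $M_+$ and $M_-$ remain, each with boundary $L$. Identify a collar of each, relatively compact in $\Omega$, with $[0,T+1]\times L$. Fix on $M_\pm$ a smooth metric equal to $g_\star$ on the collar and to $g_0$ outside $\Omega$.

Since $N'\geq2n$, there are immersions $\iota_\pm:M_\pm\to\R^{N'}$ equal to $e^{-\gamma_0t}\Psi_{\theta_\star}$ near the boundary. The preimage under $\iota_\pm$ of a ball of radius $R$ has volume $O(R^n)$. Hence there is a constant $C_\star$ which bounds the total energy on $M_+\cup M_-$ of the compositions of $\iota_\pm$ with arbitrary conformal maps $\R^{N'}\to\Sp^{N'}$.

\medskip
\textbf{The central part.} Let $W_\infty=(1+\gamma_0^2)^{n/2}/\gamma_0$. Choose a smooth even function $W$, non-increasing on $\R_+$, equal to $W_\infty$ outside some interval $[-S,S]$, and such that $|W'|\leq\sigma W$. We take $\sigma<1$ so small and $W(0)$ so large that
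\begin{equation}\label{margin}
E_0:=H(0,0)>\vartheta\,\omega W(0)\qquad\text{and}\qquad E_0>\omega W_\infty+2C_\star+2 .
\end{equation}
Define an even function $a(s)$ by
\begin{equation}\label{defa}
\frac{a}{1+a}\,W\sech^ns=\int_s^\infty W\sech^n\tanh .
\end{equation}
Then $a=\gamma_0^2+O(\sigma)$, and $a=\gamma_0^2$ for $|s|\geq S$. Let $\chi$ be a cut-off with values in $[0,1]$, supported in $[-S,S]$, with $\chi(0)=1$. For $\epsilon\in(0,1)$, to be fixed below, consider on $\R\times L$ the metric and the map
$$ g^{-1}=a\,\partial_s^2+(1+\epsilon\chi)(\partial_{x_1}^2+\partial_{x_2}^2)+h_\rho^{-1},\qquad\Phi=(\tanh s,\sech(s)\Psi), $$
where $\rho=Wa^{1/2}(1+a)^{-n/2}(1+\epsilon\chi)$. For small $\sigma$ we have $\rho>\frac12$, and $\rho=1$ for $|s|\geq S$. Moreover
$$ |\nabla\Phi|_g^2=(1+a)\sech^2s,\qquad|\nabla\Phi|_g^n\,dv_g=W\sech^ns\,ds\,dx\,dy . $$
The derivative of \eqref{defa} is the first coordinate of \eqref{nharm}. In the other coordinates the two sides of \eqref{nharm} differ by a multiple of $\Psi$, which vanishes by orthogonality to $\Phi$. So $\Phi$ is $n$-harmonic.

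\medskip
\textbf{Gluing.} For small $\eta$, identify the tubular neighbourhood that was removed with $\{|s|<-\log\eta\}\times L$, and use on it the metric and the map just defined. On the collars of $M_\pm$, replace $g_\star$ by $g_\eta$ and put $\Phi=(\pm\sqrt{1-|U_\eta|^2},U_\eta)$. On the rest of $M_\pm$, put $\Phi=(\pm1,0)$. By Proposition \ref{propend} we obtain a smooth metric $g$ on $M$, equal to $g_0$ outside $\Omega$, and a smooth $n$-harmonic map $\Phi=(\Phi_0,U):M\to\Sp^N$.

The function $f=|\nabla\Phi|_g^2$ is smooth and compactly supported in $\Omega$, and $\{f>0\}\cong\R\times L$. We set $d\mu=f^{n/2}dv_g$. Notice that $E(\Phi)\to E_0$ as $\eta\to0$.

\subsection{The first eigenvalue}

\begin{cl}\label{clindex}
For fixed $\epsilon$ and small $\eta$, we have $\bar\lambda_1(fg)=\mu(M)^{2/n}$.
\end{cl}

\begin{proof}
Let $Q(\varphi)=\int|\nabla\varphi|_g^2f^{\frac{n-2}2}dv_g-\int\varphi^2d\mu$. The $N+1$ coordinates of $\Phi$ lie in the kernel of $Q$, and $Q(1)<0$. So it is enough to show that $Q$ is not negative definite on any plane.

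\textbf{STEP 1: the infinite cylinder.} Consider the same form $Q_\infty$ on the whole central cylinder $\R\times L$, for functions in $L^2(\mu)$ with finite Dirichlet energy. By the one-dimensional Hardy inequality for the weight $\sech^{n-2}s$, compactly supported functions are dense in this space. We claim that $Q_\infty$ is positive definite on the orthogonal complement in $L^2(\mu)$ of $1$ and of the coordinates of $\Phi$.

The form splits into a part for functions of $s$ and a part for functions with zero mean on each slice. The first is a Sturm--Liouville problem with discrete spectrum. The eigenfunction $\tanh s$ has one zero, so it is the first non-constant one, and its eigenvalue is simple. For the second part we write $\varphi=\sech(s)\tilde\varphi$. The equation satisfied by $\sech(s)\Psi$ gives
$$ Q_\infty(\varphi)=\int\frac{W\sech^ns}{1+a}\Big(a\,\tilde\varphi_s^2+|\nabla_L\tilde\varphi|^2-\tilde\varphi^2\Big)ds\,dx\,dy, $$
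where $\nabla_L$ is the gradient along the slice. By Claim \ref{clfibre} each slice has first eigenvalue $1$. Where $\chi>0$, the eigenspace is spanned by the coordinates of $\Psi$. So $Q_\infty(\varphi)\geq0$, with equality only if $\tilde\varphi$ is a fixed combination of these coordinates. This proves the claim.

\textbf{STEP 2: no mass in the ends.} Let $\kappa>0$ be small. On $\{|\Phi_0|>1-3\kappa\}$ the function $\psi=|\Phi_0|-1+3\kappa$ is positive, and by \eqref{nharm}
$$ -\dv_g(f^{\frac{n-2}2}\nabla\psi)=f^{\frac n2}|\Phi_0|\geq\frac{1-3\kappa}{3\kappa}f^{\frac n2}\psi . $$
Hence functions supported in this set have Rayleigh quotient at least $\frac{1-3\kappa}{3\kappa}$. We apply this to $\zeta\varphi$, where $\zeta$ is a cut-off function of $|\Phi_0|$ which passes from $0$ to $1$ on $A_\kappa=\{1-2\kappa\leq|\Phi_0|\leq1-\kappa\}$. Since $|\nabla\Phi_0|^2\leq(1-\Phi_0^2)f$, we can take $|\nabla\zeta|^2\leq Cf/\kappa$. We obtain, with $C$ independent of $\eta$ and $\kappa$,
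\begin{equation}\label{tight}
\int_{\{|\Phi_0|\geq1-\kappa\}}\varphi^2d\mu\leq C\kappa\int_M|\nabla\varphi|_g^2f^{\frac{n-2}2}dv_g+C\int_{A_\kappa}\varphi^2d\mu .
\end{equation}

\textbf{STEP 3: conclusion.} Suppose that $Q$ is negative definite on a plane, along a sequence $\eta\to0$. Adding the coordinates of $\Phi$, we find $N+3$ functions, orthonormal in $L^2(\mu)$, on whose span $Q\leq0$. Their Dirichlet energies are at most $1$. Up to a subsequence they converge on $\R\times L$, weakly in $H^1_{loc}$ and strongly in $L^2_{loc}$.

For fixed $\kappa$ and small $\eta$, the set $\{|\Phi_0|\leq1-\kappa\}$ is a fixed compact subset of the central part. Letting $\eta\to0$ and then $\kappa\to0$ in \eqref{tight}, we see that the limits are still orthonormal. By lower semi-continuity $Q_\infty\leq0$ on their span. This contradicts Step 1, which allows dimension at most $N+2$.
\end{proof}

\subsection{A family of test maps}
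We view $\Sp^N$ inside $\Sp^{N'}$. Define an immersion $\Phi^\star:M\to\Sp^{N'}$ by $(\tanh s,\sech(s)\Psi_{\theta_\star})$ on the central part, and by
$$ \Phi^\star=\Big(\pm\frac{1-\eta^2|\iota_\pm|^2}{1+\eta^2|\iota_\pm|^2},\ \frac{2\eta\,\iota_\pm}{1+\eta^2|\iota_\pm|^2}\Big)\quad\text{on }M_\pm . $$
Write its last $N'$ coordinates as $(U',U'')\in\R^N\times\R^{N'-N}$. For $0\leq\lambda\leq1$ let
$$ U^\lambda=\Big(\sqrt{1-\lambda^2\theta_\star}\,\Big((1-\lambda)U+\frac{\lambda U'}{\sqrt{1-\theta_\star}}\Big),\ \lambda U''\Big). $$
Let $\Phi^\lambda$ be the map into $\Sp^{N'}$ with these last coordinates, whose first coordinate has the sign of $\Phi_0$. This is a homotopy from $\Phi$ to $\Phi^\star$. On the central part it equals $(\tanh s,\sech(s)\Psi_{\lambda^2\theta_\star})$. On $M_\pm$ it is within $O(\eta)$ of a pole in $\mathcal C^1$.

Let $\lambda(b)\in[0,1]$ be continuous, equal to $0$ for $|(s_0,v)|\leq v_0/2$ and to $1$ for $|(s_0,v)|\geq v_0$. We define
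$$ F_b=G_b\circ\Phi^{\lambda(b)},\qquad\theta(b)=\lambda(b)^2\theta_\star . $$
In particular $F_0=\Phi$.

\begin{cl}\label{clfamily}
If $\epsilon$ is small, and then $\eta$ is small, we have $E(F_b)<E(\Phi)$ for every $b\neq0$. The difference is bounded below by a positive constant for $|(s_0,v)|\geq v_0/2$.
\end{cl}

\begin{proof}
On the slices of the central part, $|\nabla_L\Psi_\theta|^2=1+\theta\epsilon\chi$. By \eqref{factor}, the energy of $F_b$ on the central part is therefore at most
\begin{equation}\label{central}
\int_\R(1+\epsilon\chi)^{\frac n2}\,W(s)\,\cK_{\theta(b)}(s-s_0,v)\,ds .
\end{equation}
The supremum $E_1$ of $H_{\theta(b)}(s_0,v)$ over $|(s_0,v)|\geq v_0/2$ is less than $E_0$. For $|v|\leq v_0$ this follows from Claim \ref{clmobius}(i) and (iii). For $|v|\geq v_0$ we have $\theta(b)=\theta_\star$, and it follows from Claim \ref{clmobius}(ii) and \eqref{margin}. We fix $\epsilon$ so that $(1+\epsilon)^{n/2}E_1<E_0$.

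Since $\cK_\theta(s,v)\leq(\cosh s-1)^{-n}$, there is $s_1\geq1$ such that the interval $[-S,S]$ contributes at most $1$ to \eqref{central} when $|s_0|\geq s_1$. There are now three cases.

\emph{Case 1: $|s_0|\geq s_1$.} Here $F_b=G_b\circ\Phi^\star$. For small $\eta$, the ends contribute at most $2C_\star$, because $g_\eta\to g_\star$. By Claim \ref{clmobius}(ii) and \eqref{margin},
$$ E(F_b)\leq1+\omega W_\infty+2C_\star<E_0-1 . $$

\emph{Case 2: $|s_0|\leq s_1$ and $|(s_0,v)|\geq v_0/2$.} The factor \eqref{factor} is uniformly bounded near the poles, so the ends contribute $O(\eta^n)$. Hence $E(F_b)\leq(1+\epsilon)^{n/2}E_1+O(\eta^n)$.

\emph{Case 3: $|(s_0,v)|\leq v_0/2$.} Here $F_b=G_b\circ\Phi$, and $E(F_b)$ is a constant times the integral of the $n$-th power of \eqref{factor} against $\Phi_*\mu$. As $\eta\to0$, this measure converges in total variation to the corresponding measure of the infinite cylinder. So $E(F_b)$ converges in $\mathcal C^2$, as a function of $b$, to $H_0(s_0,v)$. By Claim \ref{clmobius}(i) and (iii), this limit has a unique maximum, at $0$, with negative definite Hessian. Moreover $b=0$ is a critical point of $E(F_b)$ for every $\eta$, because $\int_M\Phi\,d\mu=0$ by \eqref{nharm}. So it is the unique maximum for small $\eta$.

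Since $E(\Phi)\to E_0$, the three cases prove the claim.
\end{proof}

\subsection{Conclusion}
We fix $\epsilon$ and $\eta$ as in Claims \ref{clindex} and \ref{clfamily}, and prove Theorem \ref{theomain}.

Let $\tilde fg$ be a generalized metric, normalized so that $d\tilde\mu=\tilde f^{n/2}dv_g$ has mass $1$. The map $b\mapsto\int_MF_b\,d\tilde\mu$ is continuous. Near the boundary of the ball $F_b=G_b\circ\Phi^\star$, and the measure $\Phi^\star_*\tilde\mu$ has no atoms because $\Phi^\star$ is an immersion. So this map extends continuously to the closed ball, by the identity on the boundary. By Brouwer's theorem it vanishes at some $b$. We use the coordinates of $F_b$ as test functions, and then H\"older's inequality and Claim \ref{clfamily}:
\begin{equation}\label{hersch}
\bar\lambda_1(\tilde fg)\leq\int_M|\nabla F_b|_g^2\tilde f^{\frac{n-2}2}dv_g\leq\Big(\int_M|\nabla F_b|_g^ndv_g\Big)^{\frac2n}\leq\mu(M)^{\frac2n}.
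\end{equation}
Equality throughout forces $b=0$, and then, by the equality case of H\"older's inequality, $\tilde f$ is a multiple of $f$. Conversely $fg$ gives equality, by Claim \ref{clindex}.

It remains to check that $\mu(M)^{2/n}$ is the supremum over smooth metrics. Let $f_\tau=f+\tau$ for $\tau>0$. For each $\sigma'>0$ we have $f_\tau^{n/2}\leq(1+\sigma')f^{n/2}+C_{\sigma'}\tau^{n/2}$. Let $\bar\varphi$ be the mean of a smooth function $\varphi$ for $\mu$. Claim \ref{clindex} and the Poincar\'e inequality of $(M,g)$ give
$$ \int_M(\varphi-\bar\varphi)^2f_\tau^{\frac n2}dv_g\leq\big(1+\sigma'+C'_{\sigma'}\tau\big)\int_M|\nabla\varphi|_g^2f_\tau^{\frac{n-2}2}dv_g . $$
Hence $\liminf_{\tau\to0}\bar\lambda_1(f_\tau g)\geq\mu(M)^{2/n}$. Together with \eqref{hersch}, this shows that $\Lambda_1(M,[g])=\bar\lambda_1(fg)$ and that the multiples of $fg$ are the only maximal metrics. Theorem \ref{theomain} is proved.

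\medskip

Let us prove Theorem \ref{theoblind}. A change of the metric outside $\Omega$ does not affect $\Phi$, $f$, Claim \ref{clindex}, or Case 3 of Claim \ref{clfamily}, since $\Phi$ is locally constant there. If the change is small in $\mathcal C^0$, it multiplies all energies by a factor close to $1$, so the uniform gap in Cases 1 and 2 persists. The argument above then applies to $g'$.

Finally, $M$ and $g_0$ enter the construction only through $C_\star$ and through how small $\eta$ has to be. For finitely many manifolds we can therefore use the same $W$, $\epsilon$ and $\eta$. The resulting metrics $fg$ are then isometric on the sets $\{f>0\}$. \qed

\begin{thebibliography}{99}

\bibitem{A} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. 36 (1957).

\bibitem{EI} A. El Soufi and S. Ilias, \emph{Immersions minimales, premi\`ere valeur propre du laplacien et volume conforme}, Math. Ann. 275 (1986).

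\bibitem{GM} S. Granlund and N. Marola, \emph{On the problem of unique continuation for the $p$-Laplace equation}, Nonlinear Anal. 101 (2014).

\bibitem{H} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris 270 (1970).

\bibitem{I} A. Iliashenko, \emph{Discreteness of critical points and fibres and two-map unique continuation for conformal $\phi$-curves and weakly-conformal $k$-harmonic maps}, arXiv:2611.36533.

\bibitem{KM} M. Karpukhin and A. M\'etras, \emph{Laplace and Steklov extremal metrics via $n$-harmonic maps}, J. Geom. Anal. 32 (2022).

\bibitem{KS} M. Karpukhin and D. Stern, \emph{Existence of harmonic maps and eigenvalue optimization in higher dimensions}, Invent. Math. 236 (2024).

\bibitem{LY} P. Li and S.-T. Yau, \emph{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent. Math. 69 (1982).

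\bibitem{Man} J. Manfredi, \emph{$p$-harmonic functions in the plane}, Proc. Amer. Math. Soc. 103 (1988).

\bibitem{Mar} O. Martio, \emph{Counterexamples for unique continuation}, Manuscripta Math. 60 (1988).

\bibitem{Mi} K. Miller, \emph{Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with H\"older continuous coefficients}, Arch. Rational Mech. Anal. 54 (1974).

\bibitem{NS} N. Nadirashvili and Y. Sire, \emph{Conformal spectrum and harmonic maps}, Mosc. Math. J. 15 (2015).

\bibitem{NW} A. Newell and J. Whitehead, \emph{Finite bandwidth, finite amplitude convection}, J. Fluid Mech. 38 (1969).

\bibitem{O} M. Obata, \emph{Certain conditions for a Riemannian manifold to be isometric with a sphere}, J. Math. Soc. Japan 14 (1962).

\bibitem{P1} R. Petrides, \emph{Existence and regularity of maximal metrics for the first Laplace eigenvalue on surfaces}, Geom. Funct. Anal. 24 (2014).

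\bibitem{P2} R. Petrides, \emph{On a rigidity result for the first conformal eigenvalue of the Laplacian}, J. Spectr. Theory 5 (2015).

\bibitem{P3} R. Petrides, \emph{Maximizing one Laplace eigenvalue on $n$-dimensional manifolds}, arXiv preprint, November 2022.

\bibitem{Pl} A. Pli\'s, \emph{On non-uniqueness in Cauchy problem for an elliptic second order differential equation}, Bull. Acad. Polon. Sci. 11 (1963).

\bibitem{Se} L. Segel, \emph{Distant side-walls cause slow amplitude modulation of cellular convection}, J. Fluid Mech. 38 (1969).

\bibitem{Si} L. Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal. Austral. Nat. Univ. 3, 1983.

\bibitem{Tak} T. Takahashi, \emph{Minimal immersions of Riemannian manifolds}, J. Math. Soc. Japan 18 (1966).

\bibitem{Tan} S. Tanno, \emph{The first eigenvalue of the Laplacian on spheres}, T\^ohoku Math. J. 31 (1979).

\bibitem{U} H. Urakawa, \emph{On the least positive eigenvalue of the Laplacian for compact group manifolds}, J. Math. Soc. Japan 31 (1979).

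\bibitem{V1} D. Vinokurov, \emph{Eigenvalue optimization in higher dimensions and $p$-harmonic maps}, arXiv:2601.17896.

\bibitem{V2} D. Vinokurov, \emph{Eigenvalue optimization via a first-variation formula}, arXiv:2606.31869.

\bibitem{Zh} Y. R.-Y. Zhang, \emph{An Almgren-type formula for planar $p$-harmonic functions}, arXiv:2608.30847.

\end{thebibliography}

\end{document}
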